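# A short proof of the $L^p$–$L^q$ theorem for Forelli–Rudin operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Zhao and Zhou on the $L^p$–$L^q$ boundedness of Forelli–Rudin operators on the unit ball of $\mathbb C^n$, including all endpoints. The main difficulty is to show that the operator with complex kernel is unbounded at the critical exponent when $q<p$. Earlier proofs deduce this from sharp inclusion theorems for spaces of holomorphic functions. We obtain it by testing on functions with values $0$ and $\pm1$.

## 1. Introduction

Let $\mathbb B_n$ be the unit ball of $\mathbb C^n$, let $v$ be normalized volume, and put $\delta(z)=1-|z|^2$. For $a,b,c\in\mathbb R$ define, using the principal branch,
$$
T_{a,b,c}f(z)=\delta(z)^a\int_{\mathbb B_n}\frac{\delta(w)^bf(w)}{(1-\langle z,w\rangle)^c}\,dv(w),\qquad
S_{a,b,c}f(z)=\delta(z)^a\int_{\mathbb B_n}\frac{\delta(w)^bf(w)}{|1-\langle z,w\rangle|^c}\,dv(w).
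$$
Write $L^p_\alpha=L^p(\delta^\alpha dv)$, and let $p'$ be the exponent conjugate to $p$. We allow all real weight exponents $\alpha,\beta$, since the usual restriction $\alpha,\beta>-1$ plays no role below. With $1/\infty=0$, set
$$
A=a+\frac{1+\beta}{q},\qquad B=b+1-\frac{1+\alpha}{p}.
$$

The main theorem is the following.

**Theorem 1.** *Let $1\le q<p\le\infty$. The following are equivalent:*

1. *$S_{a,b,c}:L^p_\alpha\to L^q_\beta$ is bounded;*
2. *$T_{a,b,c}:L^p_\alpha\to L^q_\beta$ is bounded;*
3. *$A>0$, $B>0$ and $c<n+A+B$.*

The same tools settle all the remaining exponents.

**Theorem 2.** *Let $1\le p\le q\le\infty$ and $\theta=1/p'+1/q$. Each of $S_{a,b,c}$ and $T_{a,b,c}$ is bounded from $L^p_\alpha$ to $L^q_\beta$ if and only if both of the following hold:*

- *(a) $A,B\ge0$, with $A>0$ if $q<\infty$, and $B>0$ if $p>1$;*
- *(b) $c\le n\theta+A+B$, with strict inequality if $AB=0$ and $\theta>0$.*

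To recover the original statements, note that $A>0$ means $-qa<\beta+1$ when $q<\infty$, and $B>0$ means $\alpha+1<p(b+1)$ when $p<\infty$. Also,
$$
\begin{aligned}
n+A+B&=n+1+a+b+\frac{1+\beta}q-\frac{1+\alpha}p,\\
n\theta+A+B&=n+1+a+b+\frac{n+1+\beta}q-\frac{n+1+\alpha}p .
\end{aligned}
$$
Thus Theorem 1 is Theorem 1.1 of Zhao and Zhou [13]. The case $q=\infty$ of Theorem 2 is their Theorems 1.2 and 1.3. The case $q<\infty$ is due to Zhao [12], following Forelli and Rudin [3] and Kures and Zhu [8].

### Earlier proofs

For necessity in Theorem 1, Zhao and Zhou identify the range of $T_{0,b,c}$ as a Bergman or Lipschitz space and then apply sharp inclusion theorems. This uses Theorems 17, 30, 66 and 70 of the memoir [14]. Their sufficiency proof has three cases, the main one using a nonlinear Schur test.

Kaptanoğlu and Üreyen [7] had earlier obtained the characterization for Bergman–Besov kernels, which overlaps these results. Their necessity proof also rests on precise inclusions between holomorphic function spaces.

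The case $a=b=\alpha=\beta=0$ was treated on the disc by Cheng, Fang, Wang and Yu [1], and on the ball by Ding and Wang [2]. The latter use interpolation for sufficiency and the same inclusion theorems from [14] for necessity. Recently Hu, Wang, Zhang and Zhou [5] developed the weak-type theory for $q<p$ by dyadic and probabilistic methods. They quote the strong-type theorem from [13].

### What is new

The contribution is the proof, which uses no theory of holomorphic function spaces. We work with the infinite measure $dv/\delta$. Sufficiency then follows from one integral bound and Hölder's inequality. For necessity, we put signs on disjoint small Bergman balls and average the quadratic form of the operator. Only the diagonal blocks survive, and on these the kernel is nearly constant.

| Step | In [13] | Here |
|---|---|---|
| Necessity, $q<p$ | Two cases, using two range theorems and two sharp inclusion theorems | One average over signs |
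| Sufficiency, $q<p$ | Three cases, using a nonlinear Schur test and two endpoint criteria | One case, using Hölder's inequality twice |
| Necessity, $q=\infty$ | Reproducing formulas and the $p=1$ theorem of [12] | Testing on single balls and at a boundary point |
| Forelli–Rudin estimates | Two-sided asymptotics, cited | Only an upper bound, proved below |

Several underlying ideas are classical. Random signs on a Bergman lattice were used for $q<p$ by Luecking [10], there with sums of kernel functions and Khinchine's inequality. Extracting a block diagonal by averaging over signs is a standard device in Banach space theory [9, §1.c]. Random signs on disjoint Whitney-type boxes appear, for a different problem, in [6]. Ruling out $q<p$ by adding many bumps goes back to Hörmander [4].

Apart from basic integration theory and the mean value property, we use only three textbook facts about the automorphism $\varphi_u$ that exchanges $0$ and $u$; see [11, §2.2] and [15, Chapter 1].

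- **(F1)** For $x,y\in\mathbb B_n$,
$$1-\langle\varphi_u(x),\varphi_u(y)\rangle=\frac{\delta(u)(1-\langle x,y\rangle)}{(1-\langle x,u\rangle)(1-\langle u,y\rangle)}.$$
- **(F2)** $\varphi_u$ preserves the measure $\delta^{-n-1}dv$.
- **(F3)** The ball with centre $u$ and radius $\rho$ in the Bergman metric is $D(u,\rho)=\varphi_u(\{|x|<\tanh\rho\})$.

Constants in $\lesssim$ and $\asymp$ depend only on the fixed parameters and, in the necessity proofs, on the assumed operator bound.

## 2. Preliminaries

Put $d\mu=dv/\delta$. From now on $L^s$, $\|\cdot\|_s$ and $(f,g)=\int f\bar g\,d\mu$ refer to $\mu$. In polar coordinates one sees that
$$
\int\delta^t\,d\mu<\infty\iff t>0. \tag{1}
$$
In particular $\mu(\mathbb B_n)=\infty$.

Multiplication by $\delta^{(1+\alpha)/p}$ maps $L^p_\alpha$ isometrically onto $L^p$, and multiplication by $\delta^{(1+\beta)/q}$ maps $L^q_\beta$ isometrically onto $L^q$. These maps turn $T_{a,b,c}$ into
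$$
Tf(z)=\int K(z,w)f(w)\,d\mu(w),\qquad K(z,w)=\frac{\delta(z)^A\delta(w)^B}{(1-\langle z,w\rangle)^c},
$$
and $S_{a,b,c}$ into the operator $S$ with kernel $|K|$. So we study $S,T:L^p\to L^q$. Since $|Tf|\le S|f|$, it is enough to prove sufficiency for $S$ and necessity for $T$.

The first lemma is a form of the Forelli–Rudin upper bound.

**Lemma 3.** *Let $A\ge0$, $B>0$ and $c\le n+A+B$, with strict inequality if $A=0$. Then*
$$\sup_z\int|K(z,w)|\,d\mu(w)<\infty .$$

*Proof.* The spherical cap $\{|\zeta|=1,\ |1-\zeta_1|\le t\}$ has area $O(t^n)$. Indeed, for $t\le1/2$ it is a graph of bounded slope over a subset of $\{|\operatorname{Im}\zeta_1|\le t,\ |\zeta_2|^2+\dots+|\zeta_n|^2\le2t\}$, and for larger $t$ the bound is trivial.

By unitary invariance, assume $z=(|z|,0,\dots,0)$. Let $Q_t=\{w:|1-\langle z,w\rangle|\le t\}$. If $w=s\zeta\in Q_t$, with $s=|w|$ and $|\zeta|=1$, then $1-s|z|\le t$. Hence
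$$\delta(z)\le2t,\qquad 1-s\le t,\qquad |1-\zeta_1|\le2t .$$
So $Q_t$ is empty if $t<\delta(z)/2$, and polar coordinates give
$$\int_{Q_t}\delta^B\,d\mu\lesssim t^n\int_0^tx^{B-1}\,dx\lesssim t^{n+B}.$$
Summing over the sets $Q_t\setminus Q_{t/2}$ for $t=2,1,\frac12,\dots$, we get
$$
\int|K(z,w)|\,d\mu(w)\lesssim\sum_{\substack{t\ \text{dyadic}\\ \delta(z)/2\le t\le2}}\Big(\frac{\delta(z)}t\Big)^{A}\,t^{\,n+A+B-c}.
$$
Both factors are bounded and at least one of the two exponents is positive. The sum is therefore dominated by a geometric series, uniformly in $z$. ∎

The second lemma says that $K$ is nearly constant on small Bergman balls.

**Lemma 4.** *For any real $A,B,c$ there is $\rho>0$ with the following property. Put $D_u=D(u,\rho)$ and $D_u^*=D(u,2\rho)$. Then for all $u\in\mathbb B_n$ and $z,w\in D_u^*$,*
$$
|1-\langle z,w\rangle|\asymp\delta(z)\asymp\delta(u),\qquad \mu(D_u)\asymp\mu(D_u^*)\asymp\delta(u)^n, \tag{2}
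$$
*and*
$$
\operatorname{Re}\,(T1_{D_u},1_{D_u})\gtrsim\delta(u)^{n+A+B-c}\,\mu(D_u). \tag{3}
$$

*Proof.* By (F1) and (F3), $(1-\langle z,w\rangle)/\delta(u)\to1$ as $\rho\to0$, uniformly in $u$ and in $z,w\in D_u^*$. Taking $z=w$ shows the same for $\delta(z)/\delta(u)$. Therefore $K(z,w)/\delta(u)^{A+B-c}\to1$ uniformly as well. Fix $\rho$ so that all three ratios are within $1/2$ of $1$.

By (F2), the measures of $D_u$ and $D_u^*$ with respect to $\delta^{-n}d\mu$ do not depend on $u$. This gives (2). Integrating $\operatorname{Re}K\ge\frac12\delta(u)^{A+B-c}$ over $D_u\times D_u$ gives (3). ∎

A *test function* is a bounded measurable function with compact support in $\mathbb B_n$. For necessity we assume only that
$$
|(Tf,g)|\le M\|f\|_p\|g\|_{q'}\qquad\text{for all test functions }f,g. \tag{4}
$$
By the converse of Hölder's inequality, this is equivalent to $\|Tf\|_q\le M\|f\|_p$ for all test functions $f$. The kernel $\overline{K(w,z)}$ is $K(z,w)$ with $A$ and $B$ exchanged. Hence (4) is invariant under the symmetry
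$$
(A,B,p,q)\longleftrightarrow(B,A,q',p'). \tag{5}
$$

**Lemma 5.** *Let $1\le p,q\le\infty$ and assume (4). Then $A,B\ge0$, with $A>0$ if $q<\infty$, and $B>0$ if $p>1$.*

*Proof.* Let $f$ be the indicator of $\{|w|<1/2\}$. The function $w\mapsto(1-\langle z,w\rangle)^{-c}$ is antiholomorphic, so it has mean $1$ on spheres centred at $0$. Thus $Tf$ is a positive multiple of $\delta^A$, and so $\delta^A\in L^q$. This forces $A\ge0$ if $q=\infty$, and $A>0$ by (1) if $q<\infty$. The claims about $B$ follow from (5). ∎

## 3. Proof of Theorem 1

**Sufficiency.** Choose $0<\eta<\min(A,\,n+A+B-c)$ and write $S=\delta^\eta R$. The kernel of $R$ is $|K|$ with $A$ replaced by $A-\eta$. By Lemma 3, its integrals in either variable are uniformly bounded.

It follows, as in Schur's classical argument, that $R$ is bounded on $L^p$. This is immediate for $p=\infty$. For $p<\infty$, Hölder's inequality gives $(R|f|)^p\lesssim R(|f|^p)$, and we integrate. Now let $1/s=1/q-1/p>0$. By Hölder's inequality and (1),
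$$
\|Sf\|_q\le\|\delta^\eta\|_s\,\|Rf\|_p\lesssim\|f\|_p .
$$

**Necessity.** Assume (4). Since $q<\infty$ and $p>1$, Lemma 5 gives $A,B>0$. Suppose that $c\ge n+A+B$. As $\delta\le1$, inequality (3) gives
$$
\operatorname{Re}\,(T1_{D_u},1_{D_u})\gtrsim\mu(D_u)\qquad\text{for all }u. \tag{6}
$$

Choose a maximal family of pairwise disjoint balls $D_j=D_{u_j}$. It is countable because the balls are open. Every $D_u$ meets some $D_j$, so the doubled balls $D_{u_j}^*$ cover $\mathbb B_n$. By (2),
$$\sum_j\mu(D_j)\gtrsim\mu(\mathbb B_n)=\infty .$$
Thus the finite sums $m_N=\sum_{j\le N}\mu(D_j)$ tend to infinity.

For $\varepsilon\in\{-1,1\}^N$, consider the test function
$$f_\varepsilon=\sum_{j\le N}\varepsilon_j1_{D_j}.$$
It satisfies $\|f_\varepsilon\|_s=m_N^{1/s}$ for every $s\in[1,\infty]$. The average of $\varepsilon_i\varepsilon_j$ over all choices of signs is $1$ if $i=j$ and $0$ otherwise. So (6) and (4) give
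$$
m_N\lesssim\sum_{j\le N}\operatorname{Re}\,(T1_{D_j},1_{D_j})
=2^{-N}\sum_\varepsilon\operatorname{Re}\,(Tf_\varepsilon,f_\varepsilon)
\le M\,m_N^{1/p+1/q'} .
$$
Since $q<p$, we have $1/p+1/q'<1$. Letting $N\to\infty$ gives a contradiction. ∎

## 4. Proof of Theorem 2

**Sufficiency.** Assume (a) and (b). If $\theta=0$, then $(p,q)=(1,\infty)$ and $c\le A+B$. Since $\delta(z),\delta(w)\le2|1-\langle z,w\rangle|\le4$, the kernel $K$ is bounded, and so is $S:L^1\to L^\infty$.

Let $\theta>0$ and $r=1/\theta$. The kernel $|K|^r$ has parameters $rA,rB,rc$, and $rc\le n+rA+rB$, strictly if $AB=0$. Lemma 3 gives
$$
\sup_z\int|K|^r\,d\mu(w)<\infty\ \text{ if }p>1,\qquad
\sup_w\int|K|^r\,d\mu(z)<\infty\ \text{ if }q<\infty. \tag{7}
$$
If $q=\infty$, then $p>1$ and $r=p'$, so Hölder's inequality and the first bound finish the proof.

If $q<\infty$, we follow the usual proof of Young's inequality. Let $\|f\|_p=1$ and write
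$$|K||f|=(|K|^r)^{1/p'}\,(|K|^r|f|^p)^{1/q}\,(|f|^p)^{1/p-1/q},$$
omitting any factor with exponent $0$. The three exponents sum to $1$. Hölder's inequality, with the first bound in (7) when $p>1$, gives
$$(S|f|(z))^q\lesssim\int|K(z,w)|^r|f(w)|^p\,d\mu(w).$$
Integrating in $z$ and using the second bound gives $\|Sf\|_q\lesssim1$.

**Necessity.** Assume (4). Lemma 5 gives (a). Taking $f=g=1_{D_u}$ in (4) and using Lemma 4, we get
$$\delta(u)^{2n+A+B-c}\lesssim\delta(u)^{n(1/p+1/q')}=\delta(u)^{2n-n\theta}.$$
Letting $|u|\to1$ gives $c\le n\theta+A+B$.

It remains to exclude equality when $AB=0$ and $\theta>0$. The symmetry (5) preserves $\theta$, so we may assume $A=0$. Then $q=\infty$ and $p'<\infty$, and equality means $c=B+n/p'>0$.

For a test function $f$, the function $Tf$ is now continuous on the closed ball. Hence $|Tf(e_1)|\le M\|f\|_p$, where $e_1=(1,0,\dots,0)$. By the converse of Hölder's inequality,
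$$h(w)=\delta(w)^B|1-w_1|^{-c}\quad\text{belongs to }L^{p'}.$$
Let $u=te_1$ with $0<t<1$. For $w\in D_u$, (2) gives $\delta(w)\asymp\delta(u)$ and $|1-w_1|\le|1-tw_1|+(1-t)\lesssim\delta(u)$. Therefore
$$\int_{D_u}h^{p'}d\mu\gtrsim\delta(u)^{(B-c)p'+n}=1 .$$
But $1_{D_u}\to0$ pointwise as $t\to1$, again by (2). This contradicts dominated convergence. ∎

## 5. Remarks

1. The argument excluding $c\ge n+A+B$ in Section 3 uses nothing about $K$ off the diagonal blocks except local boundedness. It shows that no locally bounded kernel satisfying (6) defines a bounded operator from $L^p(\mu)$ to $L^q(\mu)$ with $1\le q<p\le\infty$.

2. The sharp Bergman space inclusion used as an input in [2, 13] now follows as a corollary, for $1\le q<p<\infty$ and $\alpha,\beta>-1$. Let $\mathcal A^p_\alpha$ be the holomorphic functions in $L^p_\alpha$, and suppose $\mathcal A^p_\alpha\subset\mathcal A^q_\beta$. The inclusion is continuous by the closed graph theorem. By Theorem 2, $T_{0,\alpha,n+1+\alpha}$ maps $L^p_\alpha$ boundedly into $\mathcal A^p_\alpha$, and hence into $L^q_\beta$. Theorem 1 then gives $(1+\alpha)/p<(1+\beta)/q$. The converse is Hölder's inequality.
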